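\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Half of the spectrum]{Half of the spectrum of a discrete Schr\"odinger operator:
inverse spectral theory and the Denisov-Rakhmanov Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every sufficiently small measure on an interval of length less than $2$ is the bottom part of the
spectral measure of a discrete Schr\"odinger operator with bounded potential. The number $2$, half the
length of the free spectrum, is sharp: if the spectrum begins with an interval of length $2$ on which the
operator is reflectionless, then the potential is constant. We obtain a Denisov-Rakhmanov Theorem that
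uses only half of each of its hypotheses, and we characterize the spectral measures of square summable
potentials on compact subintervals of $(-2,0)$. In particular, their singular parts are arbitrary there.
\end{abstract}
\maketitle

\section{Statement of results}
Two bounded sequences $a_n>0$, $b_n\in\R$ determine a \textit{Jacobi matrix}
\[
(Ju)_n = a_nu_{n+1}+a_{n-1}u_{n-1}+b_nu_n .
\]
We write $J$ for the operator on $\ell^2(\Z)$ and $J_+$ for its restriction to $\Z_+=\{1,2,\ldots\}$, and
we denote the standard basis by $e_n$. When $a_n\equiv 1$, we speak of a \textit{Schr\"odinger operator}
with potential $b$. The spectral measure of $J_+$ and $e_1$ will be written as $d\mu=w\,dt+d\mu_s$, and
$\Sigma_{ac}(J_+)=\{t: w(t)>0\}$, up to null sets.

Every probability measure with compact, infinite support is the spectral measure of exactly one Jacobi
matrix $J_+$. For Schr\"odinger operators, no description of the possible measures $\mu$ is known.
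Some strong restrictions grew out of the Denisov-Rakhmanov (DR) Theorem.
\begin{Theorem}[\cite{Den,Rakh}]
If (1) $\sigma_{ess}(J_+)=[-2,2]$ and (2) $\Sigma_{ac}(J_+)=[-2,2]$, then $a_n\to 1$ and $b_n\to 0$.
\end{Theorem}
For a Schr\"odinger operator, either hypothesis is enough. This was proved for (1) by Damanik,
Hundertmark, Killip, and Simon \cite{DHKS}, and for (2), in the form $\Sigma_{ac}\supset[-2,2]$, by
Remling \cite{Rem}. So the spectral measure of a Schr\"odinger operator cannot be chosen freely on a long
interval. This leaves two questions. Can it be chosen freely on any interval at all? And where does the
rigidity begin?

We answer both questions at the bottom of the spectrum: exactly half of $[-2,2]$ is free.
Our first result is a local inverse spectral theorem.
\begin{Theorem}
\label{Tinv}
(a) Let $-2<E<0$, and let $\rho$ be any positive measure on $[-2,E]$ with $\int d\rho(t)/|t|<1/2$.
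Then there is a Schr\"odinger operator $J_+$, with bounded potential, such that $\mu=\rho$ on $(-\infty,E]$.

(b) More generally, let $\rho,\nu$ be positive measures on $[-2,0)$ with
\[
\int\frac{d\rho(t)}{|t|}<\frac12,\qquad \int\frac{d\nu(t)}{|t|}<\infty,\qquad \nu_{ac}\ne 0 .
\]
Then there are $\lambda>0$ and a Schr\"odinger operator $J_+$, with bounded potential, such that
$\mu=\rho+\lambda\nu$ on $(-\infty,0)$.
\end{Theorem}
Part (a) is the case $d\nu=\chi_{(E,0)}|t|\,dt$ of part (b). The bound $1/2$ only limits the size of $\rho$,
and it cannot be raised, as the unit point mass at $-2$ shows. We may add a constant to $b$, or replace $b$
by $-b$. So every finite measure on an interval of length less than $2$ occurs, after multiplication by a
constant, at the bottom of a spectrum, and also at the top of one. Whatever can be expressed through the
measure on such an interval (spectral types, Hausdorff dimensions, the shape of the spectrum or of
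$\Sigma_{ac}$) is therefore realized by a Schr\"odinger operator.

At length $2$, the picture changes completely. A whole line operator $J$ is \textit{reflectionless} on a Borel set
$S$ if the boundary values of all the functions $\langle e_n,(J-z)^{-1}e_n\rangle$ are purely imaginary almost
everywhere on $S$. As in \cite{Rem}, we then write $J\in\mathcal R(S)$.
\begin{Theorem}
\label{Tuniq}
Let $J$ be a Schr\"odinger operator with $J\ge -2$ and $J\in\mathcal R([-2,0])$. Then $b_n=0$ for all $n\in\Z$.
\end{Theorem}
This gives a DR Theorem that retains the lower half of each hypothesis.
\begin{Theorem}
\label{TDR}
Suppose that $a_n\to 1$ and\\
(1$'$) $\sigma_{ess}(J_+)\subset[-2,\infty)$; (2$'$) $\Sigma_{ac}(J_+)\supset[-2,0]$.\\
Then $b_n\to 0$.
\end{Theorem}
\begin{proof}
We argue as in \cite{Rem}. Let $J$ be a pointwise limit of shifts of $J_+$ along a sequence $n_j\to\infty$.
This is a Schr\"odinger operator, and $\sigma(J)\subset\sigma_{ess}(J_+)$. By Remling's theorem
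\cite[Theorem 1.4]{Remac}, every such limit is reflectionless on $\Sigma_{ac}(J_+)$. Theorem \ref{Tuniq}
now shows that the potential of $J$ is zero.
\end{proof}
The two theorems are sharp. For $v>0$, the potential $b_n=(-1)^nv+\sqrt{4+v^2}-2$ has lowest band
$[-2,\sqrt{4+v^2}-2-v]$, and this fills $[-2,0)$ as $v\to 0$. So $[-2,0]$ cannot be replaced by
$[-2,E]$ with $E<0$. They also show that Theorem \ref{Tinv}(a) has no analog for $E>0$. Indeed, if $\mu$ agrees on
$(-\infty,E]$ with a positive multiple of $\chi_{[-2,0]}\,dt$, then $b_n\to 0$ by Theorem \ref{TDR}. Hence $(0,E)$ is in the
spectrum, which is a contradiction.

The proof of Theorem \ref{Tuniq} is based on a sum rule, and this also yields a Szeg\H{o} type theorem.
Here, too, nothing is assumed about the upper half of the spectrum.
\begin{Theorem}
\label{TSz}
Let $J_+\ge -2$ be a Schr\"odinger operator with
\[
\int_{-2}^0\frac{\log w(t)}{\sqrt{|t|(t+2)}}\,dt>-\infty .
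\]
Then $\sum b_n^2<\infty$.
\end{Theorem}
We can now combine the flexibility with the rigidity. The outcome is a local version, for Schr\"odinger operators,
of the Killip-Simon characterization \cite{KS} of Hilbert-Schmidt perturbations of the free Jacobi matrix.
\begin{Theorem}
\label{TKS}
Let $I\subset(-2,0)$ be a compact interval, and let $d\rho=f\,dt+d\rho_s$ be a positive measure on $I$ with
$\int d\rho/|t|<1/2$. There is a Schr\"odinger operator $J_+$ with $b\in\ell^2$ and $\mu=\rho$ on $I$
if and only if $\int_I\log f\,dt>-\infty$. If we only assume that $f>0$ almost everywhere on $I$,
then there is still one with $b_n\to 0$.
\end{Theorem}
\begin{proof}
If $b\in\ell^2$, then $\int_{-2}^2\sqrt{4-t^2}\log w\,dt>-\infty$ by \cite[Theorem 1]{KS}; see also
\cite{DeiftKil}. This proves necessity. For the other statements, apply Theorem \ref{Tinv}(b) with
$d\nu=\chi_{[-2,0)\setminus I}|t|\,dt$, and then use Theorem \ref{TSz} or Theorem \ref{TDR}.
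\end{proof}
In particular, the singular part $\rho_s$ is arbitrary, apart from its size. For Jacobi matrices this is a
consequence of \cite{KS}, but there one has no way of keeping $a_n\equiv 1$. For differential operators,
where Gelfand-Levitan theory is available, embedded singular continuous spectrum was obtained by Denisov
\cite{Den2}; Kiselev \cite{Kis} later gave a direct construction. Embedded eigenvalues for discrete
Schr\"odinger operators have been produced by explicit constructions \cite{Liu,NY}. I don't know of an earlier result
that allows one to prescribe an arbitrary measure on an interval while $a_n\equiv 1$.

All these results come from one observation: a Schr\"odinger operator $J\ge-2$ has at most one state below $0$
for every two sites. In Section 2, we study finite matrices that attain this bound and prove
Theorem \ref{Tinv} by a degree argument. Section 3 contains the sum rule and the proofs of Theorems
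\ref{Tuniq} and \ref{TSz}. In Section 4, we give two applications to whole line operators.

\section{Proof of Theorem \ref{Tinv}}
For $b\in\R^M$, let $J(b)$ be the $M\times M$ Schr\"odinger matrix with diagonal $b$. Its eigenvalues
$E_1(b)<\dots<E_M(b)$ are simple, and each has positive weight in the spectral measure $\mu_b$ of $e_1$.
For $s>0$, put
\begin{equation}
\label{bond}
B(s)=\begin{pmatrix}s&1\\1&1/s\end{pmatrix}=\Big(s+\frac1s\Big)P(s)\ge 2P(s).
\end{equation}
Here $P(s)$ is an orthogonal projection of rank one. A subscript $n$ on $B$ or $P$ will indicate that the matrix acts
on the sites $n,n+1$. Writing an operator as a sum of such terms is the usual ground state representation;
for its use in related problems, see \cite{DHKS,DK}.
\begin{Lemma}
\label{Lcount}
Suppose that $J(b)\ge-2$.

(a) $J(b)$ has at most $\lceil M/2\rceil$ negative eigenvalues.

(b) If $M=2N-1$ and there are $N$ negative eigenvalues, then
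\[
\int_{(-\infty,0)}\frac{d\mu_b(t)}{|t|}\ge\frac12 .
\]
\end{Lemma}
\begin{proof}
The eigenvector $\varphi$ for $E_1$ has alternating signs, so $s_n=-\varphi_{n+1}/\varphi_n>0$. The eigenvalue equation
says that $J(b)-E_1=\sum_{n=1}^{M-1}B_n(s_n)$. Therefore
\begin{equation}
\label{lower}
J(b)+2\ge 2\sum_{n=1}^{M-1}P_n(s_n).
\end{equation}
The terms with odd $n$ add up to a projection of rank $\lfloor M/2\rfloor$. The quadratic form of $J(b)$ is non-negative
on its range, and (a) follows.

In case (b), the negative spectral subspace has dimension $N$. So it contains a real vector $u\ne0$ that satisfies the $N-1$
linear conditions $(u_n,u_{n+1})\in\operatorname{ran}P(s_n)$, $n=2,4,\ldots,2N-2$. The terms with even $n$ in
\eqref{lower} give $\langle u,(J(b)+2)u\rangle\ge 2(\|u\|^2-u_1^2)$. Write $u=g(J(b))e_1$, with $g=0$ on $[0,\infty)$.
Then this inequality and the Cauchy-Schwarz inequality show that
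\[
0<\int|t|g^2\,d\mu_b\le 2\Big(\int g\,d\mu_b\Big)^2
\le 2\int|t|g^2\,d\mu_b\int_{(-\infty,0)}\frac{d\mu_b}{|t|}. \qedhere
\]
\end{proof}

From now on, $M=2N-1$. Define the open set
\[
\mathcal U_N=\{b\in\R^{2N-1}: -2<E_1(b),\ E_N(b)<0\}.
\]
Let $\mathcal Y_N$ be the set of probability measures $\sum_{j=1}^N\gamma_j\delta_{t_j}$ with
$-2<t_1<\dots<t_N<0$ and $\gamma_j>0$. In the coordinates $t_1,\ldots,t_N,\gamma_1,\ldots,\gamma_{N-1}$, this is an open convex
subset of $\R^{2N-1}$. If $b\in\mathcal U_N$, then $J(b)$ has exactly $N$ negative eigenvalues, by Lemma \ref{Lcount}(a).
We can thus define smooth maps $\Phi_N:\mathcal U_N\to\mathcal Y_N$ and $\kappa:\mathcal U_N\to(0,1]$ by
\[
\chi_{(-\infty,0)}\,\mu_b=\kappa(b)\Phi_N(b).
\]
Lemma \ref{Lcount}(b) implies that
\begin{equation}
\label{kappa}
\kappa(b)\ge|E_N(b)|/2 .
\end{equation}

We will compute the Brouwer degree of $\Phi_N$; see \cite{Deim} for its basic properties. The idea of using degree theory
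in inverse eigenvalue problems goes back to work on complex matrices \cite{Alex,Fr}.

It is convenient to allow $b_n=\infty$. In this case, we delete row and column $n$ from $J(b)$, which then becomes a direct sum
of \textit{blocks,} and we fill up the resolvent with zeros. By the \textit{first block,} we mean the one that contains
site $1$; it is empty if $b_1=\infty$. Multiply row $n$ of the equation $(J(b)-z)x=f$ by $\epsilon=1/b_n$. This shows that
the resolvent is analytic in $\epsilon$ near $\epsilon=0$, jointly with the other variables, provided that $z$ is not an
eigenvalue of the reduced matrix. Hence, if $b^{(j)}\to b$ in $(-\infty,\infty]^M$, then the eigenvalues that remain
bounded converge to those of $J(b)$, and $\mu_{b^{(j)}}$ converges vaguely to the spectral measure of the first block.
\begin{Lemma}
\label{Ldeg}
The map $\Phi_N$ is proper, and it has a regular value with exactly one preimage. Thus its degree is $\pm1$
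at every point of $\mathcal Y_N$.
\end{Lemma}
\begin{proof}
Suppose that $\Phi_N(b^{(j)})\to y\in\mathcal Y_N$. Since $b_n^{(j)}>-2$, we may assume that
$b^{(j)}\to b\in[-2,\infty]^{M}$. By \eqref{kappa}, the spectral measure of the first block of $J(b)$ agrees on
$(-\infty,0)$ with a positive multiple of $y$. So this block has $N$ negative eigenvalues. It is also $\ge-2$, and
Lemma \ref{Lcount}(a) shows that its size is $2N-1$. Hence $b$ is finite and $b\in\mathcal U_N$. This proves that $\Phi_N$ is proper.

We find the regular value by induction. The case $N=1$ is clear because $\Phi_1(b)=\delta_b$. Let $N\ge2$, and let
$y^*$ be a regular value of $\Phi_{N-1}$ with the single preimage $b^*$. Fix $\tau<0$ to the right of the support of $y^*$.
On $\mathcal Y_N$, we use the coordinates $(y',t_N,\sigma)$. Here, $y'\in\mathcal Y_{N-1}$ is the normalized measure formed by the
first $N-1$ atoms, and $\sigma=(\gamma_N/(1-\gamma_N))^{1/2}$. We claim that $(y^*,\tau,\sigma)$ is a regular value with one preimage
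for all small $\sigma>0$.

First, let $b$ be a limit of preimages of these points, as $\sigma\to0$. As above, the spectral measure of the first block of
$J(b)$ agrees on $(-\infty,0)$ with a positive multiple of $y^*$. So this block has exactly $N-1$ negative eigenvalues, and its size is
at least $2N-3$. The number $\tau$ is an eigenvalue of $J(b)$, but not of the first block, so there must be a second block.
This leaves only the possibility $b=(b',\infty,\tau)$, with $b'\in\mathcal U_{N-1}$ and $\Phi_{N-1}(b')=y^*$. Thus all
preimages approach $(b^*,\infty,\tau)$ as $\sigma\to 0$.

Next, write $b=(b',1/\epsilon,\beta)$, with $(b',\beta,\epsilon)$ close to $(b^*,\tau,0)$ and $\epsilon$ of either sign.
The eigenvalues $t_1,\ldots,t_N$ near the atoms of $y^*$ and near $\tau$ are simple. They depend smoothly on
$(b',\beta,\epsilon)$, as do the normalized eigenvectors. Let $\psi$ be the eigenvector for $t_N$, with $\psi=e_{2N-1}$ at $\epsilon=0$.
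The first $2N-2$ rows of the eigenvalue equation give
\[
\psi_1=\epsilon\,\frac{\psi_{2N-3}+\psi_{2N-1}}{1-\epsilon t_N}\,
\langle e_1,(J(b')-t_N)^{-1}e_{2N-3}\rangle .
\]
The last factor equals $1/\det(J(b')-t_N)$, up to a sign, so it does not vanish. It follows that $\sigma$ extends from $\epsilon>0$
to a smooth function $\sigma=\epsilon F(b',\beta,\epsilon)$ with $F>0$. We obtain a smooth map
$(b',\beta,\epsilon)\mapsto(y',t_N,\sigma)$ that equals $(\Phi_{N-1}(b'),\beta,0)$ at $\epsilon=0$. Its derivative at $(b^*,\tau,0)$
is block triangular and invertible, so it is a local diffeomorphism. Moreover, $\sigma>0$ precisely if $\epsilon>0$. For such $\epsilon$,
the remaining eigenvalues of $J(b)$ lie above $t_N$, so $b\in\mathcal U_N$, and our map is $\Phi_N$. This proves the claim.

Finally, the degree of a proper map is constant on the connected set $\mathcal Y_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tinv}]
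We prove (b). Divide $[-2,0)$ into $N$ equal intervals, and move the mass that $d\rho/|t|$ gives to each interval
to its midpoint. Call the result $d\rho_N/|t|$. Define $d\nu_N/|t|$ in the same way, but add the mass $N^{-2}$ at every midpoint.
These measures converge weakly on $[-2,0]$ to $d\rho/|t|$ and $d\nu/|t|$. Hence we can fix $0<\lambda_0<\lambda_1$ so that
\begin{equation}
\label{lam}
\int\frac{d\rho_N+\lambda_0\,d\nu_N}{|t|}<\frac12,\qquad \lambda_1\nu_N(\R)>1
\end{equation}
for all large $N$.

Fix such an $N$, and let $y(\lambda)\in\mathcal Y_N$ be the normalization of $\rho_N+\lambda\nu_N$. By Lemma \ref{Ldeg}, the set
\[
Z=\{(b,\lambda)\in\mathcal U_N\times[\lambda_0,\lambda_1]:\Phi_N(b)=y(\lambda)\}
\]
is compact. Put $q(b,\lambda)=\kappa(b)/(\rho_N+\lambda\nu_N)(\R)$. On $Z$, the measure $\mu_b$ agrees with
$q\cdot(\rho_N+\lambda\nu_N)$ on $(-\infty,0)$. By \eqref{lam} and Lemma \ref{Lcount}(b), we have $q>1$ at the points of $Z$ with
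$\lambda=\lambda_0$. Since $\kappa\le1$, we have $q<1$ at those with $\lambda=\lambda_1$.

Suppose that $q\ne1$ throughout $Z$. Then $Z\cap\{q>1\}$ is compact, and by homotopy invariance, the degree of $\Phi_N$ on
$\{b:q(b,\lambda)>1\}$ at $y(\lambda)$ does not depend on $\lambda$. But it is $\pm1$ at $\lambda_0$ and $0$ at $\lambda_1$.
This contradiction shows that there are $b^{(N)}\in\mathcal U_N$ and $\lambda^{(N)}\in[\lambda_0,\lambda_1]$ with
\[
\mu_{b^{(N)}}=\rho_N+\lambda^{(N)}\nu_N\quad\text{on }(-\infty,0).
\]

Pass to a subsequence on which $\lambda^{(N)}\to\lambda$, $b_n^{(N)}\to b_n\in[-2,\infty]$ for every $n$, and
$\mu_{b^{(N)}}\to\mu$ vaguely. Then $\mu=\rho+\lambda\nu$ on $(-\infty,0)$, so $\mu_{ac}\ne0$.

Assume that there is a first index $n$ with $b_n=\infty$. Expand the Borel transform of $\mu_{b^{(N)}}$ as a continued fraction,
at a point $z$ with $\Im z>0$. The part that begins at site $n$ has the form $1/(b_n^{(N)}-z-\zeta)$ with $|\zeta|\le1/\Im z$, so it
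tends to zero. Thus $\mu$ is the spectral measure of $J(b_1,\ldots,b_{n-1})$, or zero if $n=1$. This is impossible, so all $b_n$ are finite.

The Schr\"odinger operator $J_+$ with this potential is essentially self-adjoint on the finitely supported sequences, whether or not
$b$ is bounded. Hence $J(b^{(N)})\oplus 0\to J_+$ in the strong resolvent sense, and $\mu$ is the spectral measure of $J_+$.
By a theorem of Simon and Spencer \cite{SimSp}, a half line Schr\"odinger operator with $\limsup|b_n|=\infty$ has no absolutely continuous
spectrum. So $b$ is bounded.
\end{proof}

\section{Proof of Theorems \ref{Tuniq}, \ref{TSz}}
We will prove a step-by-step sum rule, in the sense of \cite{KS,SZ}. The usual sum rules integrate over the whole
spectrum. We avoid the upper half by integrating along the imaginary axis instead, where two inequalities are available.

Let $J_+\ge-2$ be a Schr\"odinger operator, and put $D=2+\sup|b_n|$. The constants $c,C>0$ below depend only on $D$.
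For $n\ge0$, let $m_n$ be the Weyl function of the restriction of $J_+$ to $\{n+1,n+2,\ldots\}$. It is the Borel transform
$\int d\mu_n(t)/(t-z)$ of a probability measure on $[-2,D]$, and
\begin{equation}
\label{ric}
\frac1{m_{n-1}(z)}=b_n-z-m_n(z)\qquad(n\ge1).
\end{equation}
For $z<-2$, all $m_n(z)$ are positive and increasing. So \eqref{ric} shows that the limits $s_n=m_n(-2-0)$ satisfy
\begin{equation}
\label{sn}
\frac1D\le s_n\le D,\qquad b_{n+1}+2=s_{n+1}+\frac1{s_n}\qquad(n\ge1).
\end{equation}

Let $m_{\rm f}$ be the Weyl function for $b\equiv0$. Then $|m_{\rm f}|=1$ on $(-2,2)$. For $y>0$, we have $m_{\rm f}(iy)=ir$, where
$r=r(y)\in(0,1)$ solves $1/r-r=y$. On the upper half plane $\C^+$, define
\[
L_n(z)=\log m_{\rm f}(z)-\log m_n(z),\qquad h(z)=\frac1{\sqrt z\sqrt{z+2}},
\]
using principal branches. The argument of $h(iy)$ lies in $(-\pi/2,-\pi/4)$, so
\begin{equation}
\label{ab}
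h(iy)=\alpha(y)-i\beta(y),\qquad 0<\alpha(y),\,\beta(y)\le\min\{y^{-1/2},y^{-1}\}.
\end{equation}
Finally, put $d\omega(t)=\chi_{(-2,0)}(t)\,dt/\sqrt{|t|(t+2)}$.
\begin{Lemma}
\label{Lsum}
For $n\ge0$, we have $\log|m_n|\in L^1(\omega)$ and
\[
\int\log\frac1{|m_n|}\,d\omega=\int_0^\infty\big(\alpha(y)\Re L_n(iy)+\beta(y)\Im L_n(iy)\big)\,dy .
\]
\end{Lemma}
\begin{proof}
The function $\Im L_n$ is bounded, its boundary values vanish outside $[-2,D]$, and $L_n(z)=O(1/z)$ at infinity. So $L_n$ is the
Cauchy integral of a bounded function of compact support. In particular, $L_n\in H^3(\C^+)$, and $L_n(iy)=O(|\log y|)$ as $y\to0$.
Since $h\in H^{3/2}(\C^+)$, we have $L_nh\in H^1(\C^+)$. Apply Cauchy's theorem on $\{\Re z<0,\ \Im z>\epsilon\}$ and let
$\epsilon\to0$. This gives
\[
\int_{-\infty}^0L_n(t)h(t)\,dt+i\int_0^\infty L_n(iy)h(iy)\,dy=0 .
\]
Now take imaginary parts. Both $L_n$ and $h$ are real on $(-\infty,-2)$. On $(-2,0)$, we have $h\,dt=-i\,d\omega$ and
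$\Re L_n=-\log|m_n|$.
\end{proof}

In the next two lemmas, $k\ge1$, $l\ge k+2$, and all functions are evaluated at $z=iy$. We write $v_n=\Im m_n$ and
$\theta_n=\arg m_n\in(0,\pi)$. Note that
\begin{equation}
\label{vn}
\frac y{y^2+D^2}\le v_n\le|m_n|\le\frac1y .
\end{equation}
The first lemma is a deterministic relative of the Deift-Simon inequality between the Lyapunov exponent and the rotation
number \cite{DeiftSim}.
\begin{Lemma}
\label{Lre}
$\displaystyle\sum_{n=k}^{l-1}\Re L_n\ge c\,\chi_{[1,2]}(y)\sum_{n=k+1}^{l-1}b_n^2-\Big|\log\frac{v_l}{v_k}\Big|$.
\end{Lemma}
\begin{proof}
By \eqref{ric} and the definition of $v_n$,
\[
\frac1{|m_n|}=\frac{y+v_{n+1}}{\sin\theta_n},\qquad\frac1{|m_n|}=\frac{\sin\theta_n}{v_n}.
\]
Multiply the first identity by the second one, raised to the power $r^2$. By the weighted arithmetic-geometric mean inequality,
$r(y+v)=1-r^2+r^2(v/r)\ge(v/r)^{r^2}$. Hence
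\[
\Big(\frac r{|m_n|}\Big)^{1+r^2}\ge\Big(\frac{v_{n+1}}{v_n}\Big)^{r^2}(\sin\theta_n)^{r^2-1}.
\]
Since $-\log\sin\theta\ge\frac12\cos^2\theta$, we obtain
\[
\Re L_n\ge\frac{r^2}{1+r^2}\log\frac{v_{n+1}}{v_n}+\frac{1-r^2}{2(1+r^2)}\cos^2\theta_n .
\]
The real part of \eqref{ric} reads $b_n=|m_{n-1}|^{-1}\cos\theta_{n-1}+|m_n|\cos\theta_n$. For $1\le y\le2$, this and \eqref{vn} give
$b_n^2\le C(\cos^2\theta_{n-1}+\cos^2\theta_n)$. Now sum over $n$.
\end{proof}

The second lemma is a version of Lemma \ref{Lcount}(a) for complex energies, with explicit boundary terms. Put
\begin{gather*}
X_k=1-\frac1{s_k}-ir,\qquad Y_l=1-s_l-ir,\\
\varepsilon_{kl}(y)=\Big|\arg\Big(\frac1{m_k}+X_k\Big)-\arg\frac1{m_k}\Big|+\min\Big\{\pi,\frac{|m_l+Y_l|}y\Big\}.
\end{gather*}
The two numbers whose arguments appear here have imaginary parts $\le-y$, and we take the arguments in $(-\pi,0)$. So the first term is at most
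$\min\{\pi,|X_k|/y\}$, and
\begin{equation}
\label{eps}
\varepsilon_{kl}(y)\le\frac C{1+y}.
\end{equation}
\begin{Lemma}
\label{Lim}
$\displaystyle\sum_{n=k}^{l-1}\Im L_n\ge-\varepsilon_{kl}(y)$.
\end{Lemma}
\begin{proof}
Consider the convex set of $(l-k)\times(l-k)$ matrices $T$ with $\Im T=(T-T^*)/(2i)<0$. These matrices are invertible, with
$\Im T^{-1}>0$. Let $\arg\det T$ be the continuous branch that equals $-\pi(l-k)/2$ at $T=-i$. It has the following two properties.

(i) If we eliminate the sites one at a time, in any order, then all pivots lie in the lower half plane. By continuity,
$\arg\det T$ is the sum of their arguments, taken in $(-\pi,0)$.

(ii) If $Q\ge0$, then $\arg\det(T+Q)\ge\arg\det T$. Indeed, the derivative of $\arg\det(T+xQ)$ is
$\Im\operatorname{tr}((T+xQ)^{-1}Q)\ge0$.

Let $T(X,Y)$ be the matrix $J(b_{k+1},\ldots,b_l)-iy$, with $X$ added to its first and $Y$ to its last diagonal entry. We only use
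$X,Y$ with $\Im X,\Im Y\le0$, so that $\Im T\le-y$ and $\|T^{-1}\|\le1/y$. If we eliminate from the right, then, by \eqref{ric},
the pivots of $T(X,-m_l)$ are $1/m_{l-1},\ldots,1/m_{k+1}$, $1/m_k+X$. Since $\Im L_n=\pi/2-\theta_n$, this shows that
\[
\sum_{n=k}^{l-1}\Im L_n=\frac\pi2(l-k)+\arg\det T(0,-m_l).
\]
Replacing $X=0$ by $X_k$ changes $\arg\det$ by the first term of $\varepsilon_{kl}$, up to a sign. If we then move $Y$ along a segment from
$-m_l$ to $Y_l$, the change is at most $|m_l+Y_l|/y$, because $\|T^{-1}\|\le1/y$. It is also at most $\pi$: eliminate site $l$ last,
and use (i). So it remains to show that
\begin{equation}
\label{goal}
\arg\det T(X_k,Y_l)\ge-\frac\pi2(l-k).
\end{equation}

Put $R=r+y/2=\sqrt{1+y^2/4}$, and let $\Pi$ be the projection onto the span of $e_{k+1}$ and $e_l$. By \eqref{sn},
\[
T(X_k,Y_l)=\sum_{n=k+1}^{l-1}\big(B(s_n)-1-iy/2\big)_n-iR\,\Pi .
\]
Let $\widetilde T$ be the same sum, with $2P(s_n)$ in place of $B(s_n)$. By \eqref{bond} and (ii), it suffices to prove that
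$\arg\det\widetilde T=-\pi(l-k)/2$.

The $2\times2$ matrix $2P(s)-1-iy/2$ is normal, with eigenvalues $\pm1-iy/2$. So it equals $R$ times a unitary matrix of determinant $-1$.
Collect the terms with even $n$ and those with odd $n$ separately, as in the factorization of a CMV matrix \cite{CMV}.
Each of the sites $k+1$, $l$ is missed by exactly one of these two groups, and we add the corresponding entry $-iR$ to that group.
This gives $\widetilde T=R(U_1+U_2)$, with unitary matrices $U_1,U_2$ and
\[
\det U_1\det U_2=(-1)^{l-k-1}(-i)^2=(-1)^{l-k}.
\]
The identity $U_1+U_2=U_1(U_1+U_2)^*U_2$ now shows that $\det\widetilde T=(-1)^{l-k}\,\overline{\det\widetilde T}$.
Thus $\arg\det\widetilde T$ takes values in a discrete set, for arbitrary positive $s_n$, so it does not depend on the $s_n$.
If all $s_n=1$, then $\widetilde T$ has a purely imaginary diagonal, and its off-diagonal entries equal $1$. In this case, all pivots
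(from the right) have argument $-\pi/2$, and \eqref{goal} follows.
\end{proof}

Since $\alpha,\beta>0$, the three lemmas combine to give
\begin{equation}
\label{main}
c\sum_{n=k+1}^{l-1}b_n^2\le\sum_{n=k}^{l-1}\int\log\frac1{|m_n|}\,d\omega+\Delta_{kl},
\end{equation}
where
\[
\Delta_{kl}=\int_0^\infty\Big(\alpha\Big|\log\frac{v_l}{v_k}\Big|+\beta\,\varepsilon_{kl}\Big)\,dy .
\]
By \eqref{vn}, we have $|\log(v_l/v_k)|\le\log(1+D^2/y^2)$. Together with \eqref{ab} and \eqref{eps}, this gives an integrable
majorant for the integrand that does not depend on $k,l$. In particular, $\Delta_{kl}\le C$.

\begin{proof}[Proof of Theorem \ref{TSz}]
Almost everywhere on $(-2,0)$, we have $\Im m_0=\pi w>0$ and, by \eqref{ric}, $\Im m_{n+1}=|m_n|^{-2}\Im m_n$. Hence
\[
\sum_{n=1}^{l-1}\log\frac1{|m_n|}=\frac12\log\Im m_l-\frac12\log(\pi w)+\log|m_0| .
\]
The last two terms are in $L^1(\omega)$ and do not depend on $l$. For the first one, recall that $\int\Im m_l\,dt\le\pi$ and that
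$\omega$ has a density in $L^{3/2}$. So $\log x\le3x^{1/3}$ and H\"older's inequality give $\int\log\Im m_l\,d\omega\le C$.
Now take $k=1$ in \eqref{main} and let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tuniq}]
Since all half line restrictions of $J$ are $\ge-2$, formulae \eqref{sn} and \eqref{main} now hold without a lower bound on the indices.
Let $m_n^-$ be the Weyl function of the restriction of $J$ to $\{\ldots,n-1,n\}$. The reflectionless condition is equivalent to
$m_n\overline{m_n^-}=1$ almost everywhere on $(-2,0)$, for all $n$; see \cite{Remac} or \cite[Lemma 8.1]{Teschl}.

Apply \eqref{main} also to the reflected potential $\tilde b_n=b_{1-n}$, with $(1-l,1-k)$ in place of $(k,l)$. The Weyl functions that
occur there are $m_k^-,\ldots,m_{l-1}^-$. If we add the two inequalities, the integrals with respect to $\omega$ cancel, and
\begin{equation}
\label{both}
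c\sum_{n=k+1}^{l-1}b_n^2\le\Delta_{kl}+\widetilde\Delta_{1-l,1-k}.
\end{equation}
The right-hand side is bounded, so $b_n\to0$ as $|n|\to\infty$.

By strong resolvent convergence, it follows that $m_n(iy)\to ir$ as $|n|\to\infty$, for every $y>0$. We also have $s_n\to1$.
Indeed, by \eqref{sn}, any limit of shifts of $s$ is a positive sequence with $s_{n+1}+1/s_n=2$ for all $n\in\Z$.
Then $u_{n+1}=s_nu_n$, $u_0=1$, defines a positive solution of $u_{n+1}+u_{n-1}=2u_n$ on $\Z$, and such a solution is constant.

Let $k\to-\infty$ and $l\to\infty$. Then $v_l/v_k\to1$ and $m_l+Y_l\to0$, while $1/m_k$ and $1/m_k+X_k$ converge to points on the
negative imaginary axis. So $\varepsilon_{kl}(y)\to0$, and $\Delta_{kl}\to0$ by dominated convergence. The same argument applies to
$\widetilde\Delta$. Thus \eqref{both} gives $\sum b_n^2=0$.
\end{proof}

\section{Periodic operators and general sets}
A Schr\"odinger operator of period $p$ has $p$ bands, separated by $p-1$ gaps, some of which may be closed.
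The discrete version of Borg's theorem says that the potential is constant if all gaps are closed; see \cite{Hoch}.
It is enough to look at half of them.
\begin{Theorem}
\label{TBorg}
Let $J$ be a Schr\"odinger operator with a non-constant potential of period $p$. Then the lowest connected component of $\sigma(J)$ has
length less than $2$, and one of the lowest $\lfloor p/2\rfloor$ gaps is open. The same holds at the top of the spectrum.
\end{Theorem}
\begin{proof}
We may assume that $\min\sigma(J)=-2$. A periodic operator is reflectionless on its spectrum. So, by Theorem \ref{Tuniq}, the lowest
component is contained in $[-2,0)$. By Lemma \ref{Lcount}(a), applied to truncations of $J$, the density of states of $(-\infty,0)$ is at
most $1/2$. Each band has density of states $1/p$, so the lowest component consists of at most $\lfloor p/2\rfloor$ bands.
For the last statement, replace $b$ by $-b$.
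\end{proof}
Potentials of period $2$ show that the length $2$ cannot be lowered, and neither can the number of gaps if $p$ is even.
There is a similar statement for every non-constant bounded ergodic potential. By Kotani theory \cite{Dam}, such an operator is almost surely
reflectionless where the Lyapunov exponent vanishes. So this exponent must be positive on a subset of positive measure of $[E_0,E_0+2]$,
where $E_0$ is the bottom of the spectrum.

VandenBoom \cite{VdB} showed that a generic finite gap set of capacity one is not the spectrum of any reflectionless
Schr\"odinger operator. In the lower half of the spectrum, there is no obstruction of this kind.
\begin{Theorem}
\label{Tsets}
Let $K\subset[-2,0)$ be a non-empty compact set that has positive measure in every neighborhood of each of its points. Then there is a
Schr\"odinger operator $J\in\mathcal R(K)$ with $\sigma(J)\cap(-\infty,0)=K$. We can choose $J$ so that the shift acts minimally on
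its orbit closure.
\end{Theorem}
\begin{proof}
Apply Theorem \ref{Tinv}(b) with $\rho=0$ and $d\nu=\chi_K\,dt$. The pointwise limits of shifts of $J_+$ along sequences $n_j\to\infty$ form a compact,
shift invariant set. Take $J$ from a minimal subset. Then $J\in\mathcal R(K)$ by \cite[Theorem 1.4]{Remac}, and
$\sigma(J)\cap(-\infty,0)\subset K$. The boundary values of $\langle e_0,(J-z)^{-1}e_0\rangle$ are non-zero almost everywhere, so
their imaginary part is positive almost everywhere on $K$. Thus $K\subset\sigma(J)$.
\end{proof}

Some questions remain open. Theorem \ref{Tinv} is an existence statement, and it does not describe $\mu$ on $[0,\infty)$.
I don't know if the maps $\Phi_N$ are injective; if they are, then the finite problem has a canonical solution. Also, our
threshold concerns intervals at an edge of the spectrum. Suppose that we allow arbitrary spectrum on both sides of an interval, and ask
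for the supremum of the lengths for which all small measures can be prescribed. It is at least $2$ by Theorem \ref{Tinv} and at most $4$
by \cite{Rem}, and it would be interesting to determine it.

\end{document}
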